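# Half a flype: a short proof that +achirality of alternating arborescent knots is visible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ermotti, Quach Hongler and Weber proved that every prime alternating arborescent +achiral knot has a diagram that a quarter turn carries to its mirror image. We give a short proof from the flyping theorem. The main idea is to spread the twisting of each band evenly in three dimensions, and to project only at the end. The same method reproves their Order 4 Theorem.

## 1. Introduction

Knots are oriented. A knot is *+achiral* if it is isotopic, as an oriented knot, to its mirror image. We write $\widehat D$ for the diagram $D$ with all crossings switched. The *minimal* diagrams of a prime alternating knot are its reduced alternating diagrams.

A *twisted band* is a cyclic chain of crossings and holes, each joined to the next by two parallel arcs. As in [EQW2], a minimal diagram, and its knot, is *arborescent* if disjoint circles, each meeting it in four points, cut it into twisted bands.

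**Theorem 1** ([EQW2, Theorem 5.1]). *Let $K$ be a prime alternating arborescent +achiral knot. Then there are a diagram $\Pi\subset S^2$ of $K$, not necessarily minimal, and an orientation-preserving diffeomorphism $\Phi$ of $S^2$ of order $4$, such that $\Phi(\Pi)=\widehat\Pi$ as oriented diagrams.*

**Previous work.** The only proof I know is the original one, which has two halves.

The first half cuts a minimal diagram into two tangles exchanged by the symmetry, and shows that each is flype-equivalent to its image under a half-turn. It uses the Bonahon–Siebenmann decomposition [BS, QW2], a Murasugi decomposition [QW1], signatures, a list of eight configurations, and results of [EQW1].

The second half makes such a tangle symmetric in the plane. It uses a depth function, chains of central tangles, a special "$\alpha$-move", iterated cross-plumbings, and a separate continued-fraction argument for rational tangles.

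Geometric methods put every hyperbolic +achiral knot in a symmetric position ([Lu]; see also [Co, §4]), but that result does not determine the order of the symmetry.

**What is new.** I keep the two-part plan and simplify both parts.

1. The whole second half becomes Lemma 3, which consists of one induction on crossings and one explicit map. It treats all three half-turns together and works in space rather than in the plane.
2. The case analysis of the first half becomes one observation: the symmetry shifts four points by an odd step in their order along the knot.
3. The known facts that we need about the decomposition are proved directly, from the 4-cycles of the dual graph.

The fixed-point argument on a tree comes from [EQW1], which also uses the way the four points are joined. That a crossing exchanges two of the half-turns appears in [EQW2, Lemma 5.1] and is in the spirit of [BS]. Boyle [Bo] gives a related description of orientation-preserving involutions by flypes. Lemma 4 is standard general position.

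The proof of Theorem 1 occupies Sections 2–4. It quotes only two results, on both of which the original also rests.

* **(P)** [Me] A minimal diagram of a prime alternating knot is prime: two regions share at most one edge.
* **(F)** [MT] Any two minimal oriented diagrams of a prime alternating knot are related by flypes and orientation-preserving homeomorphisms of the sphere.

## 2. Tangles and flypes

**Tangles.** A *tangle* in a diagram is the part inside a circle that meets the diagram transversally in four points and has crossings on both sides. We picture it in the ball
$$B=\{(u,w)\in\mathbb R\times\mathbb C:\ u^2+|w|^2\le2\},$$
with ends at $(\pm1,\pm1)$. Here $u$ is horizontal, $\operatorname{Re}w$ is vertical, and $\operatorname{Im}w$ is height above the page. Arcs are piecewise smooth, and isotopies of tangles fix the ends. The half-turns about the three axes are
$$x(u,w)=(u,-w),\qquad y(u,w)=(-u,\bar w),\qquad z=xy.$$

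Write $S+T$ for the horizontal sum, and $[a]$ for the row of crossings made by twisting two horizontal arcs through the angle $a\pi$. The half-turn $x$ preserves the order of a horizontal sum, while $y$ and $z$ reverse it. All three preserve $[a]$.

A *flype* is the move $[\pm1]+S\leftrightarrow xS+[\pm1]$, performed in some disc. We write $T\sim T'$ if $T$ and $T'$ are related by flypes and planar isotopies inside their disc. Such tangles are isotopic in $B$.

A diagram is arborescent exactly when the complement of one crossing, or equivalently of every crossing, is built from single crossings by horizontal and vertical sums. To see this, open the band at that crossing and continue through its holes.

**Colours.** In an alternating diagram, colour black the regions swept by the overstrands as they turn anticlockwise, and colour the others white. A *flat map* $h=(\varphi,\varepsilon)$, with $\varepsilon=\pm1$, moves a diagram by a homeomorphism $\varphi$ of the sphere and switches all crossings if $\varepsilon=-1$. It preserves colours if $\varepsilon=\deg\varphi$, and reverses them otherwise. Thus turning a diagram over preserves colours, and $D\mapsto\widehat D$ reverses them.

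**Sums.** Let $D$ be a minimal diagram of a prime alternating knot. Its dual graph is bipartite and, by (P), simple. So its tangles, up to isotopy of their boundary circles, are the discs bounded by 4-cycles of the dual graph. No single edge cuts across such a disc, since it would join two corners of different colours, and these are already adjacent.

A *diagonal* of a tangle $T$ is a path of length two through its interior joining opposite corners. Diagonals are exactly the ways to write $T$ as a sum of two tangles. A diagonal joining the black corners would meet one joining the white corners at a common midpoint, which would have both colours. Hence all diagonals of a sum $T$ join the same two corners, its *poles*. They are otherwise disjoint, and they cut $T$ into its *summands*.

**Lemma 1.** *A tangle $Z$ contained in a sum $T$ lies in one summand or is a sum of consecutive summands.*

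*Proof.* If $Z$ lies in no summand, a diagonal of $T$ enters the interior of $Z$. Its ends are not interior to $Z$, and no single edge cuts across $Z$. So it is a diagonal of $Z$. Thus $\partial Z$ consists of two paths of length two between the poles of $T$. Each is a diagonal of $T$ or lies in $\partial T$. ∎

**The tree.** Let $D$ be arborescent and choose a crossing $c$. Split the complement of $c$ into summands, split these into summands, and continue down to single crossings. Call all these tangles *nodes*, and call their boundaries *canonical circles*.

Drawn disjointly, these circles cut the sphere into single crossings and crossing-free *bands*, one band for each sum. A band has at least three boundary circles, and its poles are the only regions meeting all of them. Give the band the colour of its poles. The *tree* of $D$ has the crossings as leaves, the coloured bands as its other vertices, and the canonical circles as edges.

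**Lemma 2.**

*(a) The canonical circles, and hence the coloured tree, do not depend on $c$.*

*(b) A flype preserves arborescence, carries canonical circles to canonical circles, and induces a colour-preserving isomorphism of trees.*

*(c) Let $\gamma$ be a canonical circle with at least two crossings on each side. Up to turning the whole diagram over, every flype can be performed within one side of $\gamma$.*

*Proof.* (a) Every 4-cycle bounds a tangle $Z$ not containing $c$. By Lemma 1, applied repeatedly, $Z$ is either a node or a sum of at least two, but not all, consecutive summands of a node. In both cases $\partial Z$ crosses no canonical circle. In the second case it crosses the boundary of the sum obtained by shifting $Z$ by one summand. So the canonical circles are exactly the 4-cycles crossed by no other 4-cycle.

(b) Take $c$ to be the crossing moved by the flype. Then $D$ is a cyclic chain $c,S,S'$, where $S$ is the part turned over. If $S$ or $S'$ has no crossing, the flype is trivial or turns all of $D$ over. Otherwise the complement of $c$ has summands $S_1,\dots,S_m$, with $S=S_1+\dots+S_j$. The complement of the new crossing has poles of the same colour, and its summands are
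$$S_{j+1},\dots,S_m,\ xS_1,\dots,xS_j.$$
Since $x$ preserves colours, (b) follows.

(c) Moving $c$ across $S'$ instead of $S$ gives the same result turned over. The circle $\gamma$ lies in $S$ or in $S'$, so one of the two versions avoids it. ∎

## 3. Making a tangle symmetric

In this section we ignore the orientations of strands.

**Lemma 3.** *Let $T$ be one side of a canonical circle, and let $\rho\in\{x,y,z\}$. If $\rho T\sim T$, then $T$ is isotopic to a $\rho$-invariant tangle in $B$.*

*Proof.* We use induction on the number of crossings. A single crossing has a position invariant under all three half-turns. Otherwise we may assume that $T$ is a horizontal sum, since a quarter turn of the page merely exchanges $x$ and $y$.

*Remove the twists.* Let $T_1,\dots,T_k$, with $k\ge0$, be the summands that are not single crossings, in order, each turned over by $x$ once for every single-crossing summand on its left. Flyping the single crossings to the right gives
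$$T\sim U+[a],\qquad U=T_1+\dots+T_k.$$
For $k=0$, take $U=[0]$.

By Lemmas 1 and 2(b), a flype in $T$ either takes place within one summand, or moves a single-crossing summand past other summands and turns each of them over. Therefore the list $(T_1,\dots,T_k)$, taken term by term up to $\sim$, is unchanged by flypes.

We compare this list with that of $\rho(U+[a])\sim T$.

* If $\rho=x$, put $\sigma=x$. The list is $(xT_1,\dots,xT_k)$, so $T_i\sim\sigma T_i$ for all $i$.
* If $\rho\in\{y,z\}$, put $\sigma=x^a\rho\in\{y,z\}$. Then $\rho(U+[a])=[a]+\rho T_k+\dots+\rho T_1$ has list $(\sigma T_k,\dots,\sigma T_1)$. So $T_{k+1-i}\sim\sigma T_i$ for all $i$.

Place the $T_i$ in equal balls spaced symmetrically along the horizontal axis, and join them by straight segments. When $\sigma$ preserves a ball, make its tangle invariant by induction. When $\sigma$ exchanges two balls, replace the tangle in one by the image of the tangle in the other. After these isotopies, $\sigma U=U$.

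*Put the twists back evenly.* For a smooth real function $f$ with $f(-1)=0$ and $f(1)=a\pi$, define
$$\tau_f(u,w)=(u,e^{if(u)}w).$$
This map preserves $B$ and its set of four ends. Such functions $f$ form a convex set, so the isotopy class of $\tau_fU$ does not depend on $f$. Shrinking $U$ towards the centre and doing all the twisting on its right shows that this class is $U+[a]$.

Now take $f(u)=a\pi(1+u)/2$ and write $\tau=\tau_f$. Clearly $\tau x=x\tau$. Since $f(-u)=a\pi-f(u)$, we also have $\tau y=x^ay\tau$, and hence $\tau z=x^az\tau$. So in every case $\rho\tau=\tau\sigma$, and
$$\rho(\tau U)=\tau(\sigma U)=\tau U.\qquad∎$$

For $a=1$ the last step is half a flype. The middle of $U$ is turned through a right angle, so that its vertical axis points out of the page.

## 4. Proof of Theorem 1

Write
$$S^3=\{(\zeta,s,t)\in\mathbb C\times\mathbb R\times\mathbb R:\ |\zeta|^2+s^2+t^2=2\}.$$
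Minimal diagrams will lie on the sphere $t=0$, with overpasses in $t>0$. For a root of unity $\omega$ of even order, put
$$g_\omega(\zeta,s,t)=(\omega\zeta,-s,t).$$

**Lemma 4.** *If $g_\omega$ preserves an oriented knot that misses the axis $\zeta=0$, then the knot has a diagram $\Pi\subset\mathbb C$ with $\omega\Pi=\widehat\Pi$ as oriented diagrams.*

*Proof.* Project stereographically from $(0,0,\sqrt2)$. The knot now lies in $\mathbb C^*\times\mathbb R$, where $g_\omega$ acts by $(\zeta,s)\mapsto(\omega\zeta,-s)$. The action is free, and the quotient is a line bundle over the surface $\mathbb C^*/\langle\omega\rangle$.

Perturb the quotient knot so that it is smooth and projects to this surface as an immersed curve with only transverse double points. Lift the perturbation. The projection $\Pi$ of the lifted knot to $\mathbb C^*$ is the preimage of that curve under a covering, so it is a regular diagram. The map $g_\omega$ rotates $\Pi$ by $\omega$, preserves its orientation, and reverses all heights. ∎

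Let $D$ be a minimal arborescent diagram of $K$.

**Step 1: an invariant circle.** By (F), flypes and orientation-preserving homeomorphisms carry $D$ to $\widehat D$. Switch all crossings to return to $D$. By Lemma 2, this sequence induces a colour-reversing automorphism $\alpha$ of the tree.

The automorphism $\alpha$ fixes no band. It therefore fixes no leaf, since the neighbour of a fixed leaf would be fixed. Every automorphism of a finite tree fixes a vertex or reverses an edge. So $\alpha$ reverses an edge, necessarily between two bands. Let $\gamma$ be the corresponding circle, and let $F$ and $G$ be its two sides.

Follow $\gamma$ through the sequence. By Lemma 2(c), we may perform every flype on one side of it. Flat maps conjugate flypes to flypes, so we may postpone all flat maps to the end. Their composite is a colour-reversing flat map $h=(\varphi,\varepsilon)$ that preserves $\gamma$, exchanges its sides, and satisfies
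$$hF\sim G,\qquad hG\sim F \tag{1}$$
as oriented tangles.

**Step 2: order four.** Number the points of $D\cap\gamma$ as $p_j$, $j\in\mathbb Z/4$, in their order along the knot. The strands $p_j\to p_{j+1}$ lie alternately in $F$ and $G$. Flypes within $F$ or $G$ do not change where a strand starts and finishes. So (1) gives $\varphi(p_j)=p_{j+d}$ for a constant $d$. This $d$ is odd, because the sides are exchanged. Thus $\varphi$ permutes the four points as a 4-cycle.

Choose coordinates in which $\gamma$ is the equator $s=t=0$, the four points are $\zeta=\pm1\pm i$, and $F$ lies in $s\ge0$. The only symmetries of a square that permute its corners as a 4-cycle are the quarter turns. By Alexander's trick on the two hemispheres, we may therefore assume
$$\varphi(\zeta,s)=(\omega\zeta,-s),\qquad\omega=\pm i.$$
This changes $hF$ and $hG$ only by planar isotopies. Since $\deg\varphi=-1$ and $h$ reverses colours, $\varepsilon=+1$. Hence $h$ acts as $g=g_\omega$.

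**Step 3: a symmetric knot.** Identify the ball $s\ge0$ with $B$ by $u=\operatorname{Re}\zeta$ and $w=\operatorname{Im}\zeta+it$. On this ball $g^2$ is the half-turn $z$, and (1) gives $zF\sim F$. By Lemma 3, $F$ is isotopic to a $z$-invariant tangle $F'$. Then $gF'$ is isotopic to $G$, so
$$K'=F'\cup gF'$$
is a $g$-invariant knot isotopic to $K$.

The map $g$ shifts the points $p_j$ cyclically along $K'$, so it preserves the orientation of $K'$. Its square is a nontrivial orientation-preserving involution of the circle $K'$, and so has no fixed point there. Thus $K'$ misses the axis. Lemma 4 now gives Theorem 1, with $\Phi(\zeta)=\omega\zeta$ on $\mathbb C\cup\{\infty\}$. ∎

**Remark.** Diagrams in [EQW2] are prime by convention, and $\Pi$ can be chosen prime. Take $\Pi$ as in Theorem 1 with the fewest crossings. If it is not prime, some arc of the knot crosses only itself and carries some but not all of the crossings. Choose such an arc $A$ with the fewest crossings. Its four translates are distinct, because the symmetry rotates the knot freely. They may be taken disjoint, since otherwise removing a translate from $A$ would leave a smaller such arc. They represent connected summands of $K$ that agree up to mirror image, so they are trivial because $K$ is prime. Erasing their loops equivariantly lowers the number of crossings, a contradiction.

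## 5. Supplement: the Order 4 Theorem

This section is not needed for Theorem 1. It shows that the method also gives the second theorem of [EQW2].

A prime alternating +achiral knot $K$ is hyperbolic [Me]. The classes in $\pi_0\mathrm{Diff}(S^3,K)$ that preserve the orientation of $K$ form a finite cyclic group [Lu]. The *order of +achirality* is the largest power of $2$ dividing the order of this group. A minimal oriented diagram preserved by some $g_\omega$ is a *minimal +achiral projection* in the sense of [EQW2, Definitions 2.5 and 2.6].

**Theorem 2** ([EQW2, Theorem 7.1]). *If a prime alternating +achiral knot has no minimal +achiral projection, then its order of +achirality is $4$.*

We use two more standard results.

* **(W)** [Wh, Ma] A simple 3-connected graph in the sphere can be redrawn, by an isotopy, so that all its automorphisms are induced by isometries.
* **(K)** [Ka, Theorem 10.6.6] If $K$ is hyperbolic, no nontrivial periodic diffeomorphism of $(S^3,K)$ is isotopic to the identity.

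**Jewels.** Let $T$ be a tangle that is neither a crossing nor a sum. Its maximal proper subtangles have disjoint interiors. Indeed, if two of them, $Y$ and $Z$, overlapped, then $\partial Z$ would contain an arc across $Y$ and an arc across the complement of $Y$. Neither is a single edge, so both are diagonals. Then $Y\cup Z$ is a sum, and it equals $T$ by maximality, a contradiction.

Use these subtangles in place of summands when building the tree. The piece between them and $\partial T$ is an uncoloured vertex, called a *jewel*. Every proper subtangle of $T$ lies in a maximal one. So the proof of Lemma 2 now applies to all minimal diagrams. The proof of (c) also lets us perform each flype away from a given jewel.

Collapse each disc complementary to a jewel to a vertex $v$, and let $T_v$ be the tangle in that disc. This gives a loopless 4-valent plane graph $J$. It has at least four vertices, since $T$ is not a sum. By (P) and maximality, every edge cut of size at most four isolates a single vertex. Hence $J$ is simple. It is also 3-connected: two separating vertices would meet at most eight edges, so they would cut off a single vertex, forcing a multiple edge.

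Draw $J$ as in (W), bending the edges equivariantly so that they meet at right angles. Put the tangles $T_v$ in small equal balls at the vertices.

**Lemma 3 still holds.** The only new case of the induction is a tangle $T$ as above. A flype is supported on a sum, so each flype in $T$ lies in a maximal proper subtangle. Thus $\rho T\sim T$ gives an automorphism of $J$ that fixes the outer vertex and permutes its four edges as $\rho$ does.

In the symmetric drawing this automorphism is $\rho$ itself, and $\rho T_v\sim T_{\rho v}$ for each inner vertex $v$. Since $\rho$ preserves the colours of the regions, it acts as $x$, $y$ or $z$ on each ball that it preserves. Apply induction in those balls, and pair off the others as before.

*Proof of Theorem 2.* Define $\alpha$ as in Step 1. If $\alpha$ reverses an edge, Section 4 gives a position of the oriented knot invariant under $g_{\pm i}$.

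Otherwise $\alpha$ fixes a jewel, with graph $J$. As in Step 1, we obtain a colour-reversing flat map $h=(\varphi,\varepsilon)$ with $hT_v\sim T_{\varphi v}$ as oriented tangles for all $v$. By (W), we may take $\varphi$ to be an isometry preserving $J$.

As in Step 2, $\varphi$ shifts the directed edges of $J$ in their cyclic order along the knot. So a power of $\varphi$ that fixes one edge fixes all edges, and is the identity. The stabiliser of a vertex in $\langle\varphi\rangle$ therefore acts freely on its two incoming edges and on its two outgoing edges. Hence it has order at most two. It also preserves colours, because an involution fixing none of the four edges sends each adjacent region to itself or to the opposite region.

Odd powers of $\varphi$ reverse colours, so they fix no vertex, edge or face, and hence no point. It follows that $\varphi(\zeta,s)=(\omega\zeta,-s)$ in suitable coordinates, with $\omega$ of even order. As before $\varepsilon=+1$, so $h=g_\omega$.

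Suppose that every vertex stabiliser is trivial. Choose one $v$ in each orbit and replace each $T_{\varphi^jv}$ by the flype-equivalent tangle $h^jT_v$. The result is a minimal +achiral projection, contrary to hypothesis.

So some nontrivial even power of $\varphi$ fixes a vertex $v$, which must lie at $\zeta=0$. Then $\varphi^2$ fixes $v$ and has order two. Hence $\omega=\pm i$, and $\{v,\varphi v\}$ is the only non-free orbit. Since $h^2T_v\sim T_v$, Lemma 3 makes $T_v$ invariant under $h^2$. Copying one tangle around each orbit now gives a position of the oriented knot invariant under $g_{\pm i}$.

In both cases, the class of $g_{\pm i}$ has order four by (K). It reverses the orientation of $S^3$, so it is an odd power of a generator of the cyclic group. The order of +achirality is therefore $4$. ∎

As in Step 3, the invariant knot misses the axis. So by Lemma 4 the conclusion of Theorem 1 also holds for every knot satisfying the hypothesis of Theorem 2. This covers the non-arborescent case listed as open in [EQW2, §3.3]. That case can also be deduced from Theorem 2, [Lu] and Lemma 4.
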